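\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\End}{End}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Defining relations of minimal degree]
{Defining Relations of Minimal Degree for Three or More Generic $n\times n$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{nd}$ be the trace algebra of $d$ generic $n\times n$ matrices in characteristic 0. Benanti and Drensky found by computer that, for $d\geq3$, the first defining relations of $C_{3d}$ have degree 7 and are described by six partitions. We prove that the minimal degree of the defining relations of $C_{nd}$ is $2n+1$ for all $n\geq3$ and all $d\geq3$. A single closed formula produces relations of this degree for an explicit family of hooks and double hooks. For $n=3$ this family consists of exactly those six partitions. For two matrices of size $n\geq5$ we show that the minimal degree lies between $2n+1$ and $2n+3$. No computer calculations are used.
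\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic 0 and let $C_{nd}$ be the algebra generated by the traces of products of $d$ generic $n\times n$ matrices. Razmyslov \cite{R} and Procesi \cite{P} described all identities between these traces. Many such identities only serve to express a long trace through shorter ones, and it is a separate problem to find the relations which remain between the elements of a \emph{minimal} generating set. We denote by $R_{nd}$ the graded $GL_d$-module of minimal defining relations and by $\mu(n,d)$ its lowest degree.

The case $n=2$ is classical, see \cite{DF}. The algebra $C_{32}$ has one relation, of degree 12 \cite{T, ADS}. Also $\mu(4,2)=12$; the first relations of $C_{42}$ were computed by Drensky and La Scala \cite{DL}, and all of them by Eshmatov, Garc\'{\i}a-Mart\'{\i}nez and Turdibaev \cite{EGT}. Our starting point is the theorem of Benanti and Drensky \cite{BD}. Working with the generators of Abeasis and Pittaluga \cite{AP}, they proved that $\mu(3,d)=7$ for $d\geq3$ and that
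\begin{multline}\label{BD}
R_{3d}^{(7)}=W_d(4,1^3)\oplus W_d(3,2^2)\oplus W_d(3,2,1^2)\\
\oplus W_d(2^3,1)\oplus W_d(2^2,1^3)\oplus W_d(2,1^5).
\end{multline}
Here $W_d(\lambda)$ is the irreducible $GL_d$-module indexed by $\lambda$, and is 0 if $\lambda$ has more than $d$ parts. Later Hoge \cite{H} computed all relations of $C_{33}$.

In this paper we treat matrices of arbitrary size, with the same restriction on $d$ as in \cite{BD}. We prove that
\[
\mu(n,d)=2n+1\qquad\text{for all } n\geq3,\ d\geq3 .
\]
Thus three matrices always suffice to reach the minimal degree. The relations are explicit. Call $\lambda_3+\lambda_4+\cdots$ the \emph{depth} of a partition $\lambda$. Let $\Lambda_n$ be the set of all $\lambda\vdash 2n+1$ of depth at least 2 with $\lambda_3\leq2$, except the hooks $(2n+1-k,1^k)$ with $k$ even. We show that the odd translates of the character of the hook $(n+1,1^n)$ give an embedding
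\[
\bigoplus_{\lambda\in\Lambda_n}W_d(\lambda)\subseteq R_{nd}^{(2n+1)} .
\]
For $n=3$ the left-hand side is the whole of (\ref{BD}). For two matrices of size $n\geq5$ we construct a defining relation of degree $2n+3$, so that $2n+1\leq\mu(n,2)\leq2n+3$. We do not decide whether the embedding is onto for $n\geq4$, and we do not find the exact value of $\mu(n,2)$.

Our proofs borrow several ideas. Twisting trace identities by the sign character goes back to Razmyslov's bound for the degree of the generators, see \cite{R, DF}. The relation for $\lambda=(2,1^{2n-1})$ also follows from the anticommutative Cayley--Hamilton identity of Bre\v{s}ar, Procesi and \v{S}penko \cite{BPS} and Itoh \cite{I}. The filtration of functions on the symmetric group by degree is that of \cite{EFP}, and the complex in Lemma \ref{test} comes from the theory of FI-modules \cite{CEFN}.

\section{Preliminaries}

Everything below is defined over $\mathbb Q$, so we may take $K=\mathbb R$. We write $M(\lambda)$ for the irreducible module of the symmetric group indexed by $\lambda$.

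Let $L$ be the vector space with basis the formal traces of nonempty cyclic words in $x_1,\ldots,x_d$. Let $T=K[L]$, let $\omega$ be its augmentation ideal, and let $J$ be the kernel of $T\to C_{nd}$. Denote by $L'\subset L$ the space of linear parts of the elements of $J$. A $GL_d$-complement $G$ of $L'$ in $L$ generates $C_{nd}$ minimally. With $S=K[G]$ we have, by definition, $R_{nd}=(J\cap S)/(\omega\cap S)(J\cap S)$.

\begin{lemma}\label{intrinsic}
$R_{nd}\cong (J\cap\omega^2)/\omega J$.
\end{lemma}

\begin{proof}
Choose a graded submodule $G'\subset J$ which projects isomorphically onto $L'$. Then $T=S\otimes K[G']$ and $J=(J\cap S)\oplus G'T$. Hence $J\cap\omega^2=(J\cap S)\oplus G'\omega$ and $\omega J=(\omega\cap S)(J\cap S)\oplus G'\omega$.
\end{proof}

Let $X$ be a set of $m$ indices. For $\sigma\in S_X$ let $\tr_\sigma$ be the product of the traces $\tr(x_ix_{\sigma(i)}x_{\sigma^2(i)}\cdots)$ over the cycles of $\sigma$. Fixed points count as cycles, and a permutation with only one cycle is called a \emph{long cycle}. To a function $f$ on $S_X$ we attach the multilinear element $\sum\sign(\sigma)f(\sigma)\tr_\sigma$.

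Let $\xi_{ij}(\sigma)$ be 1 if $\sigma(i)=j$ and 0 otherwise. Let $P_e(X)$ be the space of functions which are polynomials of degree $\leq e$ in the $\xi_{ij}$, with $P_e=0$ for $e<0$. For $e<m$ it is spanned by the nonzero products of exactly $e$ distinct $\xi_{ij}$, that is, by the indicator functions of the two-sided translates of $S_{m-e}$. Hence it consists of the matrix coefficients of the $M(\lambda)$ with $\lambda_1\geq m-e$. By the Razmyslov--Procesi theorem, $P_e(X)$ is the multilinear part of $J$ when
\[
n=m-e-1 .
\]
For $A\subset X$ and $\pi\in S_A$ put $\xi^\pi=\prod_{i\in A}\xi_{i\pi(i)}$. The multilinear parts of $J\cap\omega^2$ and $\omega J$ are
\begin{align*}
Z_e(X)&=\{f\in P_e(X): f\text{ vanishes on all long cycles}\},\\
N_e(X)&=\sum\xi^cP_{e-|A|}(X\setminus A),
\end{align*}
where $c$ runs over the long cycles of the nonempty subsets $A$. So the multiplicity of a nonzero $W_d(\lambda)$ in $R_{nd}$ is that of $M(\lambda)$ in $Z_e/N_e$, with $S_X$ acting by conjugation.

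For distinct $a,i,j\in X$ and $\sigma\in S_{X\setminus a}\subset S_X$ define
\[
(E_af)(\sigma)=f(\sigma),\qquad (E_{ia}f)(\sigma)=f(\sigma\circ(i\,a)),\qquad I_a=\sum_{i\neq a}E_{ia}.
\]
The permutation $\sigma\circ(i\,a)$ is obtained by inserting $a$ after $i$, and it has as many cycles as $\sigma$ has on $X\setminus a$. Put
\[
\nabla_a=I_a-nE_a,\qquad \partial_{ia}=E_{ia}-\frac1nI_a,\qquad \partial_{iaj}=E_{ij}\partial_{ia}.
\]
Then
\begin{equation}\label{sum}
\sum_{i\neq a}\partial_{ia}=-\frac en I_a .
\end{equation}

\begin{lemma}\label{ops}
Let $n=m-e-1\geq1$.

{\rm(i)} $E_a$ and $E_{ia}$ map $P_e$ to $P_e$, and $E_{ia}$ maps $N_e$ to $N_e$. If $E_{ia}g$ lies in $P_{e-1}$ or in $N_{e-1}$, then $\xi_{ia}g$ lies in $P_e$ or in $N_e$, respectively.

{\rm(ii)} $\nabla_a$ and $E_i\partial_{ia}$ map $P_e$ to $P_{e-1}$.

{\rm(iii)} $\partial_{iaj}$ maps $P_e,Z_e,N_e$ to $P_{e-1},Z_{e-1},N_{e-1}$, respectively.
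\end{lemma}

\begin{proof}
(i) Each of $E_a,E_{ia}$ sends every variable to a variable or a constant. Moreover, $E_{ia}$ sends $\xi^c$ to 0 or to the monomial of the cycle obtained by erasing $a$ from $c$. Conversely, $\xi_{ia}g$ is obtained from $E_{ia}g$ by renaming each $\xi_{ik}$ as $\xi_{ak}$ and multiplying by $\xi_{ia}$.

(ii) Consider a nonzero product of $e$ distinct variables. If it does not involve $a$, then $e$ of the operators $E_{ia}$ kill it and the other $n$ preserve it, so $\nabla_a$ kills it. If it contains some $\xi_{ka}$, all terms of $\nabla_a$ lower its degree. Otherwise it is $\xi_{ak}q$ with $k\neq a$ and $q$ free of $a$, and $\nabla_a$ sends it to $q$.

Next, $\partial_{ia}=(E_{ia}-E_a)-\frac1n\nabla_a$. Restrict to the permutations with $\sigma(i)=j$, where now $j=i$ is allowed. On $\sigma$ and $\sigma\circ(i\,a)$ only the variables $\xi_{ij},\xi_{aa},\xi_{ia},\xi_{aj}$ differ, and these take constant values. So $E_{ia}-E_a$ lowers the degree there. This proves the assertions on $P_e$ in (ii) and (iii).

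(iii) The assertion on $Z_e$ holds because insertions take long cycles to long cycles. Let $f=\xi^cq$ with $q\in P_{e-|A|}(X\setminus A)$, and note that $q$ has the same parameter $n$ as $f$. If $a\in A$, all $E_{ka}f$ lie in $N_{e-1}$. If $a,i\notin A$, then $\partial_{iaj}f$ is 0 or $\xi^c\partial_{iaj}q$. If $a\notin A$ and $i\in A$, then $\partial_{ia}f=-\frac1n\xi^cI_aq$, and $E_{ij}$ either kills this function or shortens $c$.
\end{proof}

\section{The identities of degree at most $2n$}

This section is devoted to the following statement.

\begin{proposition}\label{low}
If $|X|\geq2e+2$, then $Z_e(X)=N_e(X)$.
\end{proposition}

The proof is by induction on $|X|$ and needs two lemmas. Let $H_e(X)$ be the space of restrictions of the elements of $P_e(X)$ to the long cycles. Let $N_e^r(X)$ be the sum of the spaces $\xi^\pi P_{e-|A|}(X\setminus A)$, where $\pi\in S_A$ has $r$ cycles. Thus $P_e=N_e^0\supset N_e=N_e^1\supset N_e^2\supset\cdots$.

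\begin{lemma}\label{free}
Let $|X|\geq2e+1$, $r\geq1$, and assume Proposition \ref{low} for smaller sets. Evaluation on the permutations with $r+1$ cycles gives an isomorphism
\[
N_e^r/N_e^{r+1}\cong\bigoplus_{A,\pi}H_{e-|A|}(X\setminus A),
\]
where $\pi\in S_A$ has $r$ cycles. In particular, an element of $N_e$ which vanishes on all permutations with at most $r$ cycles lies in $N_e^r$.
\end{lemma}

\begin{proof}
Among the permutations with at most $r+1$ cycles, $\xi^\pi q$ is supported on the products of $\pi$ with a long cycle of $X\setminus A$. This cycle is the only one of length $>e$, so different $\pi$ give disjoint supports. If $q$ vanishes on the long cycles, then $q\in N_{e-|A|}$, since $|X\setminus A|\geq2(e-|A|)+2$.
\end{proof}

Let $\mathcal M(Y)$ be the augmented chain complex of the simplicial complex of non-attacking rook placements on the board $\{1,\ldots,e\}\times Y$, graded by the number of rooks. We use two results of Friedman and Hanlon \cite{FH}. First,
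\begin{equation}\label{FH}
\text{the homology of $\mathcal M(Y)$ in degree $p$ is 0 if } (e-p)(|Y|-p)>p .
\end{equation}
Second, for $|Y|\geq2e$ the homology $U(Y)$ in degree $e$ is $\bigoplus_{\nu\vdash e}M(\nu)\otimes M(|Y|-e,\nu)$. Here $U(Y)$ is viewed as the space of functions on the injective $e$-tuples in $Y$ whose sum over each argument is 0.

\begin{lemma}\label{test}
Let $|X|\geq2e+3$ and assume Proposition \ref{low} for sets of size $\leq|X|$. If $h\in H_e(X)$ and $I_ah\in H_{e-1}(X\setminus a)$ for all $a$, then $h\in H_{e-1}(X)$.
\end{lemma}

\begin{proof}
Put $D_e=P_e/P_{e-1}$ and $\bar H_e=H_e/H_{e-1}$. On $D_e(Y)$ the map $E_a$ kills the monomials involving $a$ and preserves the others. If $|Y|\geq e+2$, it is a nonzero multiple of $I_a$ by Lemma \ref{ops}(ii), so it descends to $\bar H_e$. For a system $F$ of spaces with such commuting maps, consider the complex
\[
\mathcal C^j(F,X)=\bigoplus_{B\subset X,\ |B|=j}F(X\setminus B),
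\]
whose differential is the alternating sum of the $E_a$. We claim that for $F=D_e$ and $F=\bar H_e$
\begin{equation}\label{exact}
\mathcal C(F,X)\text{ is exact in degree $j$ whenever }|X|\geq2e+j+3 .
\end{equation}
The lemma is the case $F=\bar H_e$, $j=0$.

Evaluating a functional on the monomials $\xi_{i_1j_1}\cdots\xi_{i_ej_e}$ embeds $D_e(Y)^*$ in $(U(Y)\otimes U(Y))^{S_e}$. For $|Y|\geq2e$ both spaces have dimension $\sum_\nu(\dim M(|Y|-e,\nu))^2$, so they coincide. The dual of $E_a$ is induced by the inclusion $Y\setminus a\subset Y$.

Now form the double complex $\bigoplus_B\mathcal M(X\setminus B)^{\otimes2}$. It is exact in the direction of $B$: a pair of rook placements uses at most $2e<|X|$ elements of $X$, so it contributes the augmented chain complex of a nonempty simplex. By the other spectral sequence, (\ref{exact}) holds for $D_e$ provided that, for every $k\geq1$, the complex $\mathcal M(Y)^{\otimes2}$ is exact in degree $2e-k$ when $|Y|=|X|-j-k-1$. Write $2e-k=p+p'$ with $p\leq p'$. Then $p<e$ and $|Y|-p\geq p'+2>p$. So (\ref{FH}) and the K\"unneth formula give the required exactness.

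For $\bar H_e$ we use induction on $e$. Let $D_e^r$ be the image of $N_e^r$ in $D_e$. By assumption $D_e/D_e^1=\bar H_e$ on the subsets of $X$ of size $\geq2e+2$. So it suffices to show that $\mathcal C(D_e^1,X)$ is exact in degree $j+1$, which involves only sets $Y$ with $|Y|\geq2e+1$. For these, the assumption and Lemma \ref{free} give $N_e^r\cap P_{e-1}=N_{e-1}^r$, and therefore
\[
(D_e^r/D_e^{r+1})(Y)=\bigoplus_{A,\pi}\bar H_{e-|A|}(Y\setminus A),\qquad r\geq1 .
\]
The map $E_a$ kills the summands with $a\in A$ and acts as $E_a$ on the others. Thus, in degrees $\leq j+2$, the complex $\mathcal C(D_e^1,X)$ is filtered by the complexes $\mathcal C(\bar H_{e-|A|},X\setminus A)$ with $A\neq\emptyset$. These are exact in degree $j+1$, since $|X\setminus A|\geq2(e-|A|)+j+4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
The case $e=0$ is trivial. Let $e\geq1$, so that $n\geq e+1\geq2$ and $m\leq2n$. Let $f\in Z_e(X)$. By Lemma \ref{ops} and induction, all $\partial_{iaj}f$ lie in $N_{e-1}$. Hence $\partial_{ia}f=\sum_j\xi_{ij}\partial_{ia}f\in N_e$, the term $j=i$ being covered by Lemma \ref{ops}(ii). By (\ref{sum}), also $I_af$ and all $E_{ia}f$ lie in $N_e$.

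Suppose that $f$ vanishes on the permutations with at most $r$ cycles, $r\geq1$. Then Lemma \ref{free} gives
\begin{equation}\label{contr}
E_{ia}f\in N_e^r(X\setminus a).
\end{equation}
We shall prove two assertions.
\begin{enumerate}
\item[(a)] $f(\sigma)=0$ if $\sigma$ has $r+1$ cycles, all of length $\leq n$.
\item[(b)] If $\pi\in S_A$ has $r$ cycles and $|A|\leq e$, then the function $h_\pi(c)=f(\pi c)$ on the long cycles of $X\setminus A$ lies in $H_{e-|A|}$.
\end{enumerate}
They allow us to subtract from $f$ an element of $N_e^r$ and to replace $r$ by $r+1$. After finitely many steps this gives $f\in N_e$.

We begin with permutations which have a fixed point $a$. On the permutations of $X\setminus a$ with at most $r$ cycles, $E_af$ agrees with $q=-\frac1n\nabla_af\in P_{e-1}$. So $q$ vanishes on those with at most $r-1$ cycles, and $q\in N_{e-1}^{r-1}$. This proves (a) and (b) when there is a fixed point. From now on we assume that there is none.

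To prove (a), suppose that $f(\sigma)\neq0$. Take $a$ in a longest cycle $B$ of $\sigma$, and let $\sigma'$ be obtained by erasing $a$. By (\ref{contr}), $\sigma'$ has a cycle of length $\geq n$. This is possible only if $m=2n$ and $\sigma$ has two cycles $A,B$ of length $n=e+1$. In this case (\ref{contr}) shows that $f(\sigma)$ does not depend on the cyclic order of $A$. By symmetry it does not depend on that of $B$. The functions $\partial_{iaj}f\in N_{e-1}$ vanish on products of two $e$-cycles, so $(E_{ia}f)(\sigma')=\frac1n(I_af)(\sigma')$ for each of the $n$ elements $i\in A$. Hence the remaining $e$ terms of $(I_af)(\sigma')$ have sum 0. Each of them equals $f(\sigma)$, a contradiction.

To prove (b), put $k=e-|A|$. By (\ref{contr}), all $E_{ia}h_\pi$ lie in $H_k$. Hence $I_ah_\pi\in H_k$ and $h_\pi=\sum_i\xi_{ia}h_\pi\in H_{k+1}$. Lemma \ref{test} gives $h_\pi\in H_k$ as soon as $m-2e+|A|\geq5$. The only case left is $m=2e+2=2n$, $r=1$, $\pi=(a\,b)$.

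In that case we write $h_{ab}=h_\pi$. After subtracting an element of $N_e$, we may assume that $f$ vanishes on all permutations with two cycles, except those of type $(m-2,2)$. Let $f'(\sigma)=f(\sigma\circ(a\,b))$. Both $\nabla_a\nabla_bf$ and $\nabla_a\nabla_bf'$ lie in $P_{e-2}$. On the long cycles of $X\setminus\{a,b\}$ they are equal, respectively, to
\[
n^2E_aE_bf-nh_{ab}\qquad\text{and}\qquad n^2h_{ab}-nE_aE_bf+\sum_{i\neq a,b}(h_{ai}+h_{bi}).
\]
Here $h_{ab},h_{ai},h_{bi}$ are regarded as functions on the same set, by identifying the remaining points of the triple $\{a,b,i\}$. Let $g_{ab}$ be the component of $h_{ab}$ orthogonal to $H_{e-2}$. Then
\[
(n^2-1)g_{ab}+\sum_{i\neq a,b}(g_{ai}+g_{bi})=0 .
\]
Take the scalar product with $g_{ab}$ and sum over all pairs. Since $m-2=2n-2$, we obtain
\[
(n-1)^2\sum_{\{a,b\}}\|g_{ab}\|^2+\sum_{\{a,b,i\}}\|g_{ab}+g_{ai}+g_{bi}\|^2=0 .
\]
So all $g_{ab}$ vanish, which completes the proof of (b).
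\end{proof}

\section{The hook identities}

Now let $m=2n+1$ and $e=n\geq2$. Let $\cK_n\subset P_n$ be the space of matrix coefficients of $M(n+1,1^n)$. This hook is self-conjugate, so $\cK_n=\cK_n^+\oplus\cK_n^-$, where the summands are supported on the even and on the odd permutations. It is also the only partition of $m$ whose first row and first column both have length $>n$. Hence $\cK_n^-$ consists of \emph{all} elements of $P_n$ supported on the odd permutations. Long cycles are even, so $\cK_n^-\subset Z_n$.

\begin{lemma}\label{dec}
Under conjugation, $\cK_n^-$ is the direct sum of the $M(\lambda)$ with $\lambda_2\geq2\geq\lambda_3$ and of the $M(m-k,1^k)$ with $k$ odd, each taken once.
\end{lemma}

\begin{proof}
By the formula of Remmel \cite{Re}, see also \cite{Ro}, $\cK_n\cong M(n+1,1^n)^{\otimes2}$ contains every hook once, every $\lambda$ with $\lambda_2\geq2\geq\lambda_3$ twice, and nothing else. Over $\mathbb C$, the restriction of $M(n+1,1^n)$ to the alternating group splits as $M_1\oplus M_2$. Then $\cK_n^+=\End M_1\oplus\End M_2$, and $\cK_n^-$ is the sum of the two off-diagonal blocks. So the difference of the characters of $\cK_n^+$ and $\cK_n^-$ is 0 on odd permutations and $|\chi_{M_1}-\chi_{M_2}|^2$ on even ones. By the theorem of Frobenius \cite[Section 2.5]{JK}, it is $m$ on long cycles and 0 elsewhere. This class function is $\sum_k(-1)^k\chi_{(m-k,1^k)}$.
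\end{proof}

We call $\lambda$ \emph{essential} if $M(\lambda)$ occurs in $\cK_n^-$ and this copy is not contained in $N_n$. The sum $\cE_n$ of the essential components is the orthogonal complement of $\cK_n^-\cap N_n$ in $\cK_n^-$. We shall show that all partitions in $\Lambda_n$ are essential.

\begin{lemma}\label{deep}
Let $n\geq3$. If all partitions in $\Lambda_{n-1}$ are essential, then so are all partitions in $\Lambda_n$ of depth $\geq4$.
\end{lemma}

\begin{proof}
Fix $a$. Insertions preserve the number of cycles, so $\partial_{iaj}$ maps $\cK_n^-$ to $\cK_{n-1}^-$. We claim that these maps, for all $i,j$, are jointly injective.

A nonzero function on $S_l$ which is supported on $S_{l-1}$ has, for some $\kappa\vdash l-1$, nonzero Fourier components at all diagrams obtained by adding a box to $\kappa$. Suppose that all $\partial_{iaj}f$ vanish. Then $\partial_{ia}f$ is supported on the stabilizer of $i$. Its only possible Fourier components are $(n+1,1^{n-1})$ and $(n,1^n)$, while every $\kappa\vdash2n-1$ inside one of them has three addable boxes. So $\partial_{ia}f=0$. By (\ref{sum}), all $E_{ia}f$ vanish. Thus $f$ is supported on the stabilizer of $a$, and $f=0$ for the same reason.

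Hence the restriction of $\cK_n^-\cap N_n$ to $S_{m-1}$ embeds in the module induced from the restriction of $\cK_{n-1}^-\cap N_{n-1}$ to $S_{m-3}$. By assumption and the branching rule, all its components have depth $\leq3$. But from a partition of $m$ of depth $\geq4$ one can remove a box and keep the depth $\geq4$. Indeed, if the depth is exactly 4, then $\lambda_1+\lambda_2$ is odd and we remove a box from the first row.
\end{proof}

For depths 2 and 3 we work with highest weight vectors in $T$, taking $d$ large. We now identify a function $f$ with $\sum f(\sigma)\sigma$ and with $\sum f(\sigma)\tr_\sigma$; on $\cK_n^-$ this changes only the overall sign. We keep the notation $\cE_n$ for the corresponding $GL_d$-submodule of $T$. The minimal two-sided ideals of $KS_m$ decompose the component of degree $m$ of $T$ into $GL_d$-submodules. Let $\psi^{[k]}$ be the component of $\psi$ which belongs to the ideal of $(m-k,1^k)$.

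Let $\widehat\psi$ be the value of $\psi$ on the generic supermatrices
\[
Y_i=\begin{pmatrix}u_i&\beta_i\\ \gamma_i&v_i\end{pmatrix},
\]
with the trace replaced by the supertrace. The $u_i,v_i$ are even and the $\beta_i,\gamma_i$ are odd. The polynomial $\widehat\psi$ is invariant under simultaneous conjugation. The \emph{order} of a monomial is its degree in the entries $\beta_i,v_i$ of the second columns. Right multiplication by odd elementary matrices gives odd right derivations
\[
\mathsf U: u_i\mapsto\beta_i,\ \gamma_i\mapsto v_i,\qquad
\mathsf D:\beta_i\mapsto u_i,\ v_i\mapsto\gamma_i,
\]
which kill the other variables. In degree $m$ we have $\mathsf{DU}+\mathsf{UD}=m$.

By Berele and Regev \cite{BR}, $(K^{1|1})^{\otimes m}=\bigoplus_kM(m-k,1^k)\otimes V_k$, where $V_k$ is the two-dimensional irreducible $\mathfrak{gl}(1|1)$-module with weights $(m-k,k)$ and $(m-k-1,k+1)$. Therefore the evaluation kills the components which do not belong to hooks, and is injective on the sum of the others. The value of $\psi^{[k]}$ is the sum of a part of order $k$, killed by $\mathsf D$, and a part of order $k+1$, killed by $\mathsf U$. If all variables are set equal to $\operatorname{diag}(u,v)$, a nonzero idempotent in the ideal of $(m-k,1^k)$ gives a nonzero multiple of $(u-v)u^{m-k-1}v^k$.

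For an element $w$ of the free associative algebra, let $\delta_w$ be the derivation of $T$ induced by $x_i\mapsto x_iw$, $i=1,\ldots,d$. For a linear form $x$ put $\Theta_x^{(t)}=t\delta_{x^2}-\delta_x^2$. If $x$ is evaluated as $\operatorname{diag}(u,v)$, then $\Theta_x^{(t)}$ multiplies the part of $\widehat\psi$ of degrees $p,q$ in the two columns by
\begin{equation}\label{mult}
(t-1)(pu^2+qv^2)-(pu+qv)^2 .
\end{equation}

\begin{lemma}\label{raise}
Let $n\geq3$, $\psi\in\cE_{n-1}$, and let $\varphi$ be either $\delta_{[x_1,x_2]}\psi$ or $\Theta_x^{(n+1)}\psi$. Then $\varphi^{[n]}\in\cE_n$, and $\varphi^{[k]}=0$ for $k\neq n$.
\end{lemma}

\begin{proof}
We linearize, using two new variables $x_a,x_b$. The maps $\delta_{x_ax_b}$ and $\delta_{x_a}\delta_{x_b}$ from $KS_{m-2}$ to $KS_m$ are right multiplications by sums of even permutations, and these sums centralize $S_{m-2}$. So they are bimodule maps and preserve parity. The second one is symmetric in $a,b$. The projection $\Pi$ onto $\cK_n$ also preserves parity.

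The adjoint of $\delta_{x_ax_b}-\frac1n\delta_{x_a}\delta_{x_b}$ is $I_a\partial_{ab}$. Up to renaming indices, it is a sum of operators $\partial_{abj}$, so it maps $\cK_n^-\cap N_n$ to $\cK_{n-1}^-\cap N_{n-1}$. Consequently
\[
\Pi(n\delta_{x_ax_b}-\delta_{x_a}\delta_{x_b})\,\cE_{n-1}\subset\cE_n .
\]
Thus $\Pi\delta_{[x_1,x_2]}$ and $\Pi\Theta_x^{(n)}$ map $\cE_{n-1}$ to $\cE_n$.

A bimodule map from $\cK_{n-1}$ can reach only the hooks with $k=n-1,n,n+1$. For $k=n\pm1$ it is unique up to a scalar and symmetric in $a,b$. This finishes the proof for $\delta_{[x_1,x_2]}$.

For $k=n$, write the standard module of $S_m$ as $V=V'\oplus V''$, where $V'$ is the standard module of $S_{m-2}$ and $\dim V''=2$. The component of type $(n,1^{n-1})$ in $M(n+1,1^n)=\bigwedge^nV$ is $V''\otimes\bigwedge^{n-1}V'$. So the bimodule maps $\cK_{n-1}\to\cK_n$ correspond to the endomorphisms of $V''$. Multiplication by the sign is conjugation by the Hodge star, which acts on $V''$ as a rotation through a right angle. The transposition $(a\,b)$ acts on $V''$ as a reflection. Hence a map which preserves parity and is symmetric in $a,b$ corresponds to a scalar.

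It remains to find the three scalars for $\Theta^{(t)}_x$. We apply this operator to the unit of $\cK_{n-1}$ and set all variables equal to $\operatorname{diag}(u,v)$. By (\ref{mult}), $(u-v)(uv)^{n-1}$ is multiplied by
\[
-n(u^2+(2n-1)uv+v^2)\ \text{ if } t=n,\qquad -(n-1)(2n+1)uv\ \text{ if } t=n+1 .
\]
So $\Pi\Theta_x^{(n+1)}$ is a multiple of $\Pi\Theta_x^{(n)}$ on $\cK_{n-1}$, and the other two hook components of $\Theta_x^{(n+1)}$ vanish.
\end{proof}

To decide whether a value is nonzero we use the ideal $\fa$ generated by $\beta_1,\beta_2,\gamma_1,\gamma_2$ and by all $u_k,v_k$ with $k\geq3$. Put
\[
z_i=u_i-v_i,\quad \Delta=u_1v_2-u_2v_1,\quad
\beta=z_1\beta_2-z_2\beta_1,\quad\gamma=z_1\gamma_2-z_2\gamma_1,
\]
and invert $z_1$ and $\Delta$. Direct calculation gives
\begin{gather}
[Y_1,Y_2]\equiv\begin{pmatrix}0&\beta\\-\gamma&0\end{pmatrix}\pmod{\fa^2},\label{comm}\\
\mathsf U\gamma\equiv\mathsf D\beta\equiv\Delta,\qquad \mathsf U\beta\equiv\mathsf D\gamma\equiv0\pmod{\fa}.\label{UD}
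\end{gather}

\begin{lemma}\label{local}
Let $0\neq\psi\in\cE_n$ be a highest weight vector of weight $\lambda$. If the depth of $\lambda$ is even, then $\widehat\psi\notin\fa$. If it is odd, then $\widehat\psi\equiv\beta F+\gamma F'\pmod{\fa^2}$, where $F,F'$ do not both lie in $\fa$.
\end{lemma}

\begin{proof}
Without changing $\widehat\psi$, we may conjugate $Y_1$ to a diagonal matrix, and then clear the diagonals of $Y_3,Y_4,\ldots$ by adding multiples of $Y_1,Y_2$. All entries are unchanged modulo $\fa$. The new off-diagonal entries $\beta',\gamma'$ of $Y_2$ are congruent to $\beta/z_1,\gamma/z_1$ modulo $\fa^2$. Thus
\[
0\neq\widehat\psi=F_0+\beta'F_1+\gamma'F_2+\beta'\gamma'F_3,
\]
where each $F_i$ is a polynomial in the remaining entries, and so is either 0 or outside $\fa$. Since $\widehat\psi$ is even, only $F_1,F_2$ occur for odd depth, and only $F_0,F_3$ for even depth. In the latter case suppose that $F_0=0$. By (\ref{UD}), $\mathsf{DU}\widehat\psi\equiv\pm\Delta^2F_3/z_1^2\not\equiv0\pmod\fa$. But $\mathsf{DU}\widehat\psi$ is $m$ times the part of order $n$ of $\widehat\psi\in\fa$, and so lies in $\fa$. This is a contradiction.
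\end{proof}

\begin{lemma}\label{rows}
Let $n\geq3$ and let $\lambda\vdash2n-1$ be essential, of depth $2$ or $3$. Then $\lambda+(2)$ and $\lambda+(1,1)$ are essential.
\end{lemma}

\begin{proof}
Let $\psi\in\cE_{n-1}$ be a highest weight vector of weight $\lambda$. By Lemma \ref{raise}, it suffices to obtain with those operators highest weight vectors of the two weights whose values are nonzero. Put $\Theta_x=\Theta_x^{(n+1)}/(n-1)$. By (\ref{mult}), if $x$ is evaluated as $\operatorname{diag}(u,v)$, then $\Theta_x$ multiplies the parts of order $n-1$ and $n$ by $v^2-2nuv$ and $u^2-2nuv$, respectively.

For $\lambda+(2)$ take $\Theta_{x_1}\psi$. Let $Y_1$ be diagonal, and let $\psi_0,\psi_1$ be the parts of $\widehat\psi$ of order $n-1,n$. By conjugation invariance they are not both 0. The two parts of the new value are $u_1(u_1\psi_1-2nv_1\psi_0)$ and $v_1(v_1\psi_0-2nu_1\psi_1)$, and these cannot both vanish.

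For $\lambda+(1,1)$ and depth 3 take $\delta_{[x_1,x_2]}\psi$. By (\ref{comm}), the derivation $Y_i\mapsto Y_i[Y_1,Y_2]$ has its image in $\fa$ and sends $\beta,\gamma$ to $\Delta\beta,-\Delta\gamma$ modulo $\fa^2$. By Lemma \ref{local}, the new value is $\Delta(\beta F-\gamma F')\not\equiv0$ modulo $\fa^2$.

For $\lambda+(1,1)$ and depth 2, write $\lambda_1-\lambda_2=2j+1$, so that $\lambda_2+j=n-2$. Let $x=t_1x_1+t_2x_2$, and let $\psi(x)$ be the $GL_2$-covariant form of degree $2j+1$ in $t_1,t_2$ with $\psi(x_1)=\psi$. The Jacobian
\[
\frac{\partial\Theta_x}{\partial t_1}\frac{\partial\psi(x)}{\partial t_2}-\frac{\partial\Theta_x}{\partial t_2}\frac{\partial\psi(x)}{\partial t_1},
\]
taken at $x=x_1$, is a highest weight vector of weight $\lambda+(1,1)$. We compute modulo $\fa$, where $x$ becomes $\operatorname{diag}(u,v)$. By invariance under diagonal matrices, each monomial of $\widehat\psi$ contains one $\beta_k$ and one $\gamma_l$. So covariance and the orders force
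\[
\widehat{\psi(x)}\equiv\Delta^{\lambda_2}(c_0u^{j+1}v^j+c_1u^jv^{j+1}),
\]
where $c_0,c_1$ are bilinear in the $\beta_k,\gamma_l$ with $k,l\geq3$. They are not both 0, by Lemma \ref{local}. The value of the Jacobian is
\[
2\Delta^{\lambda_2+1}\Big(\big(nc_0+(j+1)c_1\big)u^{j+1}v^j-\big((j+1)c_0+nc_1\big)u^jv^{j+1}\Big).
\]
It is nonzero because $0<j+1<n$.
\end{proof}

\begin{lemma}\label{base}
The partitions $(2,1^3)$, $(3,2^2)$, $(2^3,1)$, $(2^2,1^3)$ are essential.
\end{lemma}

\begin{proof}
On the permutations of type $(n+1,n)$, an element of $N_n$ does not depend on the cyclic order of the longer cycle. Let $\psi$ be a combination of products $\tr(w)\tr(w')$, where $w$ has degree $n$, and $w'$ has degree $n+1$ and lies in the commutator ideal. Then the linearizations of $\psi$ are orthogonal to $N_n$, so $\psi^{[n]}\in\cE_n$. In each case we give a highest weight vector $\psi$ of this form with $\psi^{[n]}\neq0$.

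Put $\tau_{ijk}=\tr(x_i[x_j,x_k])$ and $\eta_{kl}=\tr(s_3(x_1,x_2,x_k)x_l)$, where $s_3$ is the standard polynomial. Note that $\eta_{k1}=2\tr([x_1^2,x_2]x_k)$ and $\eta_{k2}=2\tr([x_1,x_2^2]x_k)$. Let $i\leq2$ and $k,l\geq3$. With $\theta_{kl}=\beta_k\gamma_l-\beta_l\gamma_k$ and $\zeta_k=\beta\gamma_k+\gamma\beta_k$ we have
\begin{gather*}
\widehat\tau_{ikl}\equiv z_i\theta_{kl},\qquad \widehat\eta_{kl}\equiv-\Delta\theta_{kl}\pmod{\fa},\\
\widehat\tau_{12k}\equiv\zeta_k,\qquad\widehat\eta_{ki}\equiv2(u_i+v_i)\zeta_k\pmod{\fa^2}.
\end{gather*}

\noindent For $\lambda=(2,1^3)$:
\[
\psi=\frac16\sum_{\sigma\in S_4}\sign(\sigma)\tr(x_1x_{\sigma(1)})\tau_{\sigma(2)\sigma(3)\sigma(4)},\qquad
\widehat\psi\equiv-z_1\Delta\theta_{34}\pmod\fa .
\]
So some hook component is nonzero. Under conjugation, the ideals of the hooks of size 5 other than $(3,1^2)$ contain only partitions with at most three rows. Hence $\psi^{[2]}\neq0$.

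\noindent For $\lambda=(3,2^2)$:
\[
\psi=\tau_{123}\eta_{31},\qquad\widehat\psi\equiv2(u_1+v_1)\zeta_3^2\pmod{\fa^3}.
\]
Modulo $\fa$ we get $\mathsf{DU}\widehat\psi\equiv\pm4(u_1+v_1)\Delta^2\beta_3\gamma_3$. This has a nonzero part of order 3, so $\psi^{[3]}\neq0$.

\noindent For $\lambda=(2^3,1)$:
\[
\psi=\tau_{123}\eta_{34}-\tau_{124}\eta_{33}+\tau_{134}\eta_{32}-\tau_{234}\eta_{31},\qquad
\widehat\psi\equiv3\Delta\zeta_3\theta_{34}\pmod{\fa^2}.
\]

\noindent For $\lambda=(2^2,1^3)$:
\begin{gather*}
\psi=\frac16\sum_{\sigma\in S_5}\sign(\sigma)\tau_{\sigma(1)\sigma(2)\sigma(3)}\eta_{\sigma(4)\sigma(5)},\\
\widehat\psi\equiv-6\Delta(\zeta_3\theta_{45}+\zeta_4\theta_{53}+\zeta_5\theta_{34})\pmod{\fa^2}.
\end{gather*}
In the last two cases, $\mathsf U\widehat\psi$ is obtained modulo $\fa$ by replacing every $\zeta_k$ with $-\Delta\beta_k$. The result is nonzero and has order 4, so $\psi^{[3]}\neq0$.
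\end{proof}

\section{Main results}

Let $\chi$ be the character of $M(n+1,1^n)$. For an odd permutation $\pi\in S_{2n+1}$ put
\[
\rho_\pi(x_1,\ldots,x_{2n+1})=\sum_{\sigma\in S_{2n+1}}\chi(\pi\sigma)\tr_\sigma .
\]
Since $\chi$ vanishes on odd permutations, every term of $\rho_\pi$ is a product of an even number of traces.

\begin{theorem}\label{main}
Let $n\geq2$ and let $d$ be arbitrary.

{\rm(i)} The algebra $C_{nd}$ has no defining relations of degree $\leq2n$.

{\rm(ii)} All $\rho_\pi(x_{i_1},\ldots,x_{i_{2n+1}})$ vanish in $C_{nd}$. For every $\lambda\in\Lambda_n$ with at most $d$ parts, their span contains exactly one copy of $W_d(\lambda)$, and these copies give an embedding
\[
\bigoplus_{\lambda\in\Lambda_n}W_d(\lambda)\subseteq R_{nd}^{(2n+1)} .
\]

{\rm(iii)} If $n\geq3$ and $d\geq3$, then $\mu(n,d)=2n+1$.
\end{theorem}

\begin{proof}
(i) If $m\leq2n$ and $e=m-n-1$, then $m\geq2e+2$. So the assertion follows from Lemma \ref{intrinsic} and Proposition \ref{low}.

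(ii) The translates of $\chi$ span $\cK_n$, so the $\rho_\pi$ span $\cK_n^-$. By Lemma \ref{dec}, we have to show that every $\lambda\in\Lambda_n$ is essential. We use induction on $n$, starting with $\Lambda_2=\{(2,1^3)\}$. Lemma \ref{deep} covers the partitions of depth $\geq4$. If $\lambda$ has depth 2 or 3, then either it is one of the four partitions in Lemma \ref{base}, or one of $\lambda-(2)$, $\lambda-(1,1)$ lies in $\Lambda_{n-1}$ and Lemma \ref{rows} applies.

(iii) The partition $(2n-3,2,2)$ lies in $\Lambda_n$ and has three parts.
\end{proof}

\begin{corollary}
For $n\geq3$ the algebra $C_{n3}$ has at least $\binom n2\binom{n-1}2$ defining relations of minimal degree. For $d=2n+1$ the number of multilinear defining relations of minimal degree is at least $\frac12\binom{2n}n^2-(2n+1)\binom{2n}n$.
\end{corollary}

\begin{proof}
The partitions in $\Lambda_n$ with three parts are $(2n-1-b,b,2)$, $2\leq b\leq n-1$. By the Young rule, their modules add up to $W_3(2^3)\otimes W_3(n-2)\otimes W_3(n-3)$. For the second assertion, $\dim\cK_n^-=\frac12\binom{2n}n^2$, and every $M(\lambda)$ of depth $\leq1$ occurs in the permutation module of type $(n,n,1)$.
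\end{proof}

For two matrices, $\mu(3,2)=\mu(4,2)=12$ exceeds $2n+3$. This does not happen for larger $n$.

\begin{theorem}\label{two}
For $n\geq5$ the algebra $C_{n2}$ has a defining relation of degree $2n+3$. Hence $2n+1\leq\mu(n,2)\leq2n+3$.
\end{theorem}

\begin{proof}
Split a set of $2n+2$ indices as $\{1,2,3,4\}\sqcup A\sqcup B$ with $|A|=|B|=n-1$. Let $f\in P_{n+1}$ be the minor of $(\xi_{ij})$ with rows $\{1,2\}\cup B$ and columns $\{3,4\}\cup B$. Up to a sign, $\sign\cdot f$ is the complementary minor, which also lies in $P_{n+1}$. So the part of $f$ supported on the permutations with an even number of cycles is a trace identity of $n\times n$ matrices.

In this identity substitute $x$ for the variables indexed by $A$, substitute $y$ for those indexed by $B$, and put
\[
x_1=1,\qquad x_2=yx,\qquad x_3=x,\qquad x_4=xy .
\]
No permutation in the support of $f$ fixes the index 1, so the trace of the unit matrix does not appear. We obtain an element $\rho\in J\cap\omega^2$ of degree $2n+3$. Up to a nonzero factor, and apart from terms containing $\tr(x^k)$ or $\tr(y^k)$ with $k<n$, its quadratic part is
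\[
\sum_{\substack{a+a'=n-1\\ b+b'=n-1}}\Big(\tr(x^{a+1}y^b)\tr(x^{a'}yxy^{b'}xy)-\tr(x^ay^bxy)\tr(x^{a'+1}yxy^{b'})\Big).
\]
For $n\geq5$ the factor $\tr(x^2y^{n-2})$ occurs only once, in the first product with $a=1$, $b=n-2$. Its cofactor is $\tr(x^{n-2}yxyxy)$. If $\rho\in\omega J$, its quadratic part lies in $LL'$. Since $L'$ is zero in degree $n$, this cofactor would then lie in $L'$. We show that it does not.

Write $[a,b,c]=\tr(x^ayx^byx^cy)$ with $a+b+c=n$. Let $p$ and $q$ be the numbers of cyclic occurrences of $yy$ and $yxy$ in this word. The word $yyy$ occurs $\binom p2$ times. The numbers of occurrences of the words of length 2 are affine functions of $p$, and those of length 3 are affine functions of $p,\binom p2,q$. The part of $L'$ of degree $n+3$ comes from $H_2$. Hence, on words without rotational symmetry, the coefficients of any element of $L'$ are given by a linear combination of $1,p,p^2,q$. For
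\[
[n-2,1,1],\qquad[n-3,2,1],\qquad[n-1,1,0],\qquad[n-2,2,0]
\]
the pairs $(p,q)$ are $(0,2),(0,1),(1,1),(1,0)$. So the sum of these four coefficients with the signs $+,-,-,+$ vanishes on $L'$. Therefore $[n-2,1,1]\notin L'$, and $\rho\notin\omega J$.
\end{proof}

\begin{remark}
To obtain the highest weight vector for $\lambda\in\Lambda_n$, skew-symmetrize the $\rho_\pi$ along the columns of a $\lambda$-tableau and identify the variables in each row. By Lemma \ref{dec}, the results span a line. By (\ref{BD}), for $n=3$ the $\rho_\pi$ give all relations of minimal degree. We expect that the same holds for every $n$, and that $\mu(n,2)=2n+3$ for $n\geq5$, but we have no proof of either statement.
\end{remark}

\begin{thebibliography}{CEFN}

\bibitem[AP]{AP} S. Abeasis, M. Pittaluga, On a minimal set of generators for the invariants of $3\times3$ matrices, Comm. Algebra 17 (1989), 487--499.

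\bibitem[ADS]{ADS} H. Aslaksen, V. Drensky, L. Sadikova, Defining relations of invariants of two $3\times3$ matrices, J. Algebra 298 (2006), 41--57.

\bibitem[BD]{BD} F. Benanti, V. Drensky, Defining relations of minimal degree of the trace algebra of $3\times3$ matrices, J. Algebra 320 (2008), 756--782.

\bibitem[BR]{BR} A. Berele, A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.

\bibitem[BPS]{BPS} M. Bre\v{s}ar, C. Procesi, \v{S}. \v{S}penko, Quasi-identities on matrices and the Cayley--Hamilton polynomial, arXiv:1212.4597.

\bibitem[CEFN]{CEFN} T. Church, J. S. Ellenberg, B. Farb, R. Nagpal, FI-modules over Noetherian rings, Geom. Topol. 18 (2014), 2951--2984.

\bibitem[DF]{DF} V. Drensky, E. Formanek, Polynomial Identity Rings, Birkh\"auser, Basel, 2004.

\bibitem[DL]{DL} V. Drensky, R. La Scala, Defining relations of low degree of invariants of two $4\times4$ matrices, Internat. J. Algebra Comput. 19 (2009), 107--127.

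\bibitem[EFP]{EFP} D. Ellis, E. Friedgut, H. Pilpel, Intersecting families of permutations, J. Amer. Math. Soc. 24 (2011), 649--682.

\bibitem[EGT]{EGT} F. Eshmatov, X. Garc\'{\i}a-Mart\'{\i}nez, R. Turdibaev, Noncommutative Poisson structure and invariants of matrices, Adv. Math. 469 (2025), 110212.

\bibitem[FH]{FH} J. Friedman, P. Hanlon, On the Betti numbers of chessboard complexes, J. Algebraic Combin. 8 (1998), 193--203.

\bibitem[H]{H} T. Hoge, A presentation of the trace algebra of three $3\times3$ matrices, J. Algebra 358 (2012), 257--268.

\bibitem[I]{I} M. Itoh, Invariant theory in exterior algebras and Amitsur--Levitzki type theorems, arXiv:1404.1980.

\bibitem[JK]{JK} G. James, A. Kerber, The Representation Theory of the Symmetric Group, Addison-Wesley, Reading, 1981.

\bibitem[P]{P} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.

\bibitem[R]{R} Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, Math. USSR-Izv. 8 (1974), 727--760.

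\bibitem[Re]{Re} J. B. Remmel, A formula for the Kronecker products of Schur functions of hook shapes, J. Algebra 120 (1989), 100--118.

\bibitem[Ro]{Ro} M. H. Rosas, The Kronecker product of Schur functions indexed by two-row shapes or hook shapes, J. Algebraic Combin. 14 (2001), 153--173.

\bibitem[T]{T} Y. Teranishi, The ring of invariants of matrices, Nagoya Math. J. 104 (1986), 149--161.

\end{thebibliography}

\end{document}
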